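\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\loc}{\mathrm{loc}}
\numberwithin{equation}{section}

\title{Lipschitz continuity of nonlocal heat flows by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
This article gives an elementary proof of Snelson's theorem that the nonlocal heat flow of Caffarelli and Lin, which maps into a union of half-lines, is locally Lipschitz in space. The proof compares the penalized system with a single explicit barrier and uses no monotonicity formula. It is local and gives an explicit constant. We also show that every accumulation point of the flow at infinite time is stationary for the optimal eigenvalue partition problem.
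\end{abstract}
\maketitle

\section{Introduction}\label{intro}
The flow studied here comes from a question in shape optimization:
\begin{enumerate}
\item[\textbf{(P)}]\emph{Given a smooth bounded domain $\Omega\subset\R^n$ and an integer $m\geq2$, find disjoint open sets $\Omega_1,\ldots,\Omega_m\subset\Omega$ whose first Dirichlet eigenvalues have the smallest possible sum.}
\end{enumerate}
By \cite{CL1}, this amounts to minimizing the Dirichlet energy among maps with $L^2$-normalized components and values in
\[\Sigma=\{y\in[0,\infty)^m \mid y_iy_j=0\text{ for }i\neq j\}.\]
The intrinsic distance of $\Sigma$ is $d_\Sigma(y,y')=\sum_j|y_j-y_j'|$.

Caffarelli and Lin \cite{CL2} constructed a gradient flow for this problem by penalization. Fix $g\in H_0^1(\Omega,\Sigma)\cap L^\infty$ with $c_j=\|g_j\|_{L^2}>0$, and consider
\begin{equation}\label{eq:eps}
\partial_tu_j^\eps-\Delta u_j^\eps=\lambda_j^\eps(t)u_j^\eps-\frac2{\eps^2}u_j^\eps\sum_{i\neq j}(u_i^\eps)^2\quad\text{in }\Omega\times\R_+,
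\end{equation}
with initial value $g$ and zero boundary values. The multipliers keep $\|u_j^\eps(\cdot,t)\|_{L^2}=c_j$, so that
\begin{equation}\label{eq:lambda}
c_j^2\lambda_j^\eps(t)=\int_\Omega\Big(|\nabla u_j^\eps|^2+\frac2{\eps^2}(u_j^\eps)^2\sum_{i\neq j}(u_i^\eps)^2\Big)dx.
\end{equation}
They proved that (\ref{eq:eps}) has a global strong solution, and that along a sequence $\eps\to0$ these solutions converge in $H^1_\loc$ to a map $u$ into $\Sigma$. We call such a map a \emph{limit flow}. It has the same initial values, boundary values and $L^2$ norms as $u^\eps$, and satisfies
\begin{equation}\label{eq:weak}
\begin{cases}
\partial_tu_j-\Delta u_j=\lambda_j(t)u_j-\nu_j,\qquad u_j(\partial_tu_j-\Delta u_j)=\lambda_j(t)u_j^2,\\
\int_0^T\!\int_\Omega|\partial_tu|^2\,dx\,dt+\int_\Omega|\nabla u(x,T)|^2\,dx\leq\int_\Omega|\nabla g|^2\,dx,
\end{cases}
\end{equation}
where $\lambda_j=c_j^{-2}\int_\Omega|\nabla u_j|^2dx$ and $\nu_j\geq0$ is a measure supported in $\{u_j=0\}$.

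The main regularity theorem of Snelson \cite[Theorem 2.1]{S} says that $u$ is locally Lipschitz in $x$. It is worded for ``suitable weak solutions'' of (\ref{eq:weak}), but its proof works with $u^\eps$ and so concerns limit flows. The statement has to be read in this way, since (\ref{eq:weak}) alone does not imply it (Remark \ref{rem:sector}). That proof establishes an almost monotone frequency of Almgren--Poon type, passes it to the limit, bounds it below on the interface, and converts the resulting growth estimate into a pointwise one by Harnack's inequality.

Our purpose is to prove this theorem by the maximum principle. One component of $u^\eps$, together with the Euclidean length of all the others, satisfies a pair of inequalities that obeys a comparison principle. We compare this pair with the one-dimensional transition layer. The layer has equal slopes on its two sides, so $u_j-\sum_{i\neq j}u_i$ can have no convex corner, and a two-point argument then bounds the gradient. The same barrier shows that $u^\eps\to u$ locally uniformly, so continuity of $u$ is not assumed. The energy is used only to bound $\lambda_j^\eps$.

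Earlier regularity results for systems like (\ref{eq:eps}) also rest on monotonicity formulas. This is the case for the elliptic H\"older bounds of Noris--Tavares--Terracini--Verzini \cite{NTTV}, the elliptic Lipschitz bounds of Soave--Zilio \cite{SZ}, and the work of Dancer--Wang--Zhang \cite{DWZ1,DWZ2} on parabolic H\"older bounds and the limiting equations. Those bounds are uniform in $\eps$, whereas our estimate, like Snelson's, is for the limit. For heat flows into CAT(0) spaces, Zhang--Zhu \cite{ZZ} and Lin--Wang \cite{LW} prove Lipschitz continuity without a frequency, starting from an evolution variational inequality. Lai--Velichkov \cite{LV} show that the distance between two segregated flows is a subsolution, starting from differential inequalities for $u_j-\sum_{i\neq j}u_i$ of the kind introduced by Conti--Terracini--Verzini \cite{CTV}. For limits of (\ref{eq:eps}), the difficulty lies in obtaining such a starting point, and this is what the barrier does.

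Several of our tools are borrowed. The layer is due to Berestycki--Lin--Wei--Zhao \cite{BLWZ}, and the order structure of the two-component system is used in \cite{BTWW}. Building barriers from a one-dimensional profile is a familiar technique for the Allen--Cahn equation \cite{ESS}. Half-relaxed limits come from Barles--Perthame \cite{BP}. The two-point argument is that of Ishii--Lions \cite{IL}, carried out with a reflection as in Brandt \cite{B}.

Sect.~\ref{sec:LC} proves the Lipschitz estimate, Theorem \ref{thm:Lip}. Sect.~\ref{sec:time} applies it to the long-time behavior. There we obtain less than is claimed in \cite[Theorem 4.1]{S}: we prove convergence along subsequences, and convergence of the whole trajectory only in special cases. The latter fails for general solutions of (\ref{eq:weak}) (Remark \ref{rem:osc}), and we do not know whether it holds for all limit flows. The results of \cite[Sect.~3]{S} on the structure of the interface are not reproved here.

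\section{Lipschitz continuity}\label{sec:LC}
Write $L=\partial_t-\Delta$ and $z=(x,t)$. For $t>0$ the solution of (\ref{eq:eps}) is classical, and its components are positive by the strong maximum principle. Let $F^\eps(y)=\eps^{-2}\sum_{i<j}y_i^2y_j^2$. Since $\int_\Omega u_j^\eps\partial_tu_j^\eps\,dx=0$, we have
\begin{equation}\label{eq:energy}
E^\eps(t):=\int_\Omega\big(|\nabla u^\eps|^2+2F^\eps(u^\eps)\big)dx=\int_\Omega|\nabla g|^2dx-2\int_0^t\!\int_\Omega|\partial_tu^\eps|^2.
\end{equation}
Hence $0\leq\lambda_j^\eps\leq M:=\max_ic_i^{-2}\int_\Omega|\nabla g|^2dx$, and $Lu_j^\eps\leq Mu_j^\eps$. Comparison with the heat flow started at time $(t-1)^+$ gives $u_j^\eps\leq e^M\max(\|g_j\|_\infty,c_j)$.

In this section we need nothing more about the flow. We assume only that $u^k$ are positive classical solutions, in an open set $O\subset\R^{n+1}$, of
\begin{equation}\label{eq:sys}
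Lu_j^k=\lambda_j^k(t)u_j^k-\kappa_ku_j^k\sum_{i\neq j}(u_i^k)^2,\qquad 0\leq\lambda_j^k\leq M,\qquad\sum_ju_j^k\leq A,
\end{equation}
that $\kappa_k\to\infty$, and that $u^k$ converges in $L^1_\loc(O)$ to a map $u$ into $\Sigma$.

For a fixed $j$, put $p_k=u_j^k$ and $q_k=\big(\sum_{i\neq j}(u_i^k)^2\big)^{1/2}$. Convexity of the Euclidean norm gives $Lq_k\leq q_k^{-1}\sum_{i\neq j}u_i^kLu_i^k$. Therefore
\begin{equation}\label{eq:pq}
0\leq Lp_k+\kappa_kp_kq_k^2\leq Mp_k,\qquad Lq_k+\kappa_kp_k^2q_k\leq Mq_k,\qquad 0<p_k,q_k\leq A.
\end{equation}
\emph{Dilating about $(x_k,t_k)$ by $r_k\leq1$} means evaluating the $k$th functions at $(x_k+r_kx,t_k+r_k^2t)$. It preserves (\ref{eq:pq}), with $\kappa_k$ replaced by $\kappa_kr_k^2$. For any sequence $w_k$ we write
\[w_*(z)=\liminf_{k\to\infty,\ z'\to z}w_k(z'),\qquad w^*(z)=\limsup_{k\to\infty,\ z'\to z}w_k(z').\]
These functions are lower and upper semicontinuous, respectively. The first three lemmas hold for every sequence satisfying (\ref{eq:pq}) with $\kappa_k\to\infty$.

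\begin{lemma}\label{lem:decay}
If $p_*(z_0)>0$, then near $z_0$ we have $q_k\leq C/\kappa_k$ for large $k$, and the $p_k$ are equicontinuous.
\end{lemma}
\begin{proof}
On a small cylinder around $z_0$ we have $Lq_k+c\kappa_kq_k\leq0$ for some $c>0$ and all large $k$. Let $z_1$ lie in the concentric cylinder of half the size. If $C_1$ and then $C$ are chosen large, $C_1|z-z_1|^2+C/\kappa_k$ exceeds $A$ on the boundary and is a supersolution for $L+c\kappa_k$. Thus $q_k(z_1)\leq C/\kappa_k$. It follows that $Lp_k$ is bounded near $z_0$, and interior estimates for the heat equation give equicontinuity.
\end{proof}

Our barrier is built from an increasing function $U:\R\to(0,\infty)$ with
\begin{equation}\label{eq:U}
U''(s)=U(s)U(-s)^2,\qquad U(s)\sim s\ \text{ and }\ U(-s)=O(e^{-cs})\ \text{ as }s\to+\infty,
\end{equation}
for some $c>0$. This is the layer of \cite{BLWZ}, and it can be found by shooting. Solve $X''=XY^2$, $Y''=YX^2$ with $X(0)=Y(0)=1$ and $X'(0)=-Y'(0)=\sigma>0$. While $Y>0>Y'$, we have $Y\leq1\leq X$ and $X''\leq X$, so there is no blow-up. For large $\sigma$, $Y$ vanishes before $Y'$ does; for small $\sigma$, $Y'$ vanishes first. Both conditions are open, and $Y,Y'$ cannot vanish together. So for some $\sigma$ neither ever vanishes. Then $Y''\geq Y$ gives $Y\leq e^{-s}$, and $0\leq X''\leq Y''$ shows that $X'$ has a finite positive limit. Put $U(s)=X(s)$ and $U(-s)=Y(s)$ for $s\geq0$, and normalize the slope by the scaling $\mu U(\mu s)$.

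\begin{lemma}\label{lem:barrier}
Let $D\subset O$ be a closed cylinder, and let $\phi$ be smooth with $L\phi\leq0$ on $D$. Let $a(t)=a_0e^{-t}$ and $b(t)=b_0e^{(M+1)t}$ with $a_0,b_0>0$. Suppose that, for a constant $\gamma>0$,
\[\gamma|\nabla\phi|<a\ \text{ on }D,\qquad\gamma|\nabla\phi|>b\ \text{ on }D\cap\{\phi=0\}.\]
Suppose also that on the parabolic boundary $\partial_PD$ we have $p_*>a\phi$ where $\phi\geq0$, and $q^*<-b\phi$ where $\phi<0$. Then $p_*\geq a\phi^+$ in the interior of $D$.
\end{lemma}
\begin{proof}
Drop the index $k$, and define $h\to0$ by $\kappa\gamma^2h^4=1$. Set
\[U_\pm=U(\pm\phi/h),\qquad P=ah(U_+-h^2),\qquad Q=bh(U_-+h^2).\]
Then $P\to a\phi^+$ and $Q\to b\phi^-$ uniformly on $D$. Near a point of $\partial_PD$ with $\phi\geq0$, we eventually have $p>P$, and $q\leq Ch^4<Q$ by Lemma \ref{lem:decay}. Near one with $\phi<0$, we eventually have $p>0>P$ and $q<Q$. By compactness, $p>P$ and $q<Q$ on $\partial_PD$ for small $h$. It suffices to show that these inequalities hold throughout $D$.

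From (\ref{eq:U}), $U'\geq0$, $L\phi\leq0$, $ahU_+\geq P$ and $bhU_-\leq Q$, we get
\[LP\leq\big(-1-h^{-2}|\nabla\phi|^2U_-^2\big)P,\qquad LQ\geq\big(M+1-h^{-2}|\nabla\phi|^2U_+^2\big)Q.\]
At a first point of contact we have $p\geq P^+$ and $q\leq Q$. Moreover, either $p=P$ and $Lp\leq LP$, or $q=Q$ and $Lq\geq LQ$. By (\ref{eq:pq}), the two cases give respectively
\begin{align}
\gamma^2h^2&\leq b^2(U_-+h^2)^2-\gamma^2|\nabla\phi|^2U_-^2,\label{eq:one}\\
\gamma^2h^2&\leq\gamma^2|\nabla\phi|^2U_+^2-a^2\big((U_+-h^2)^+\big)^2.\label{eq:two}
\end{align}
We show that the right-hand side is at most $Ch^4$ in each case, which is a contradiction for small $h$.

Choose $\theta\in(0,1)$ and $\sigma>0$ with $\gamma|\nabla\phi|\leq\theta a$ on $D$, and $b\leq\theta\gamma|\nabla\phi|$ where $|\phi|\leq\sigma$. The inequality
\[\theta^2(s+h^2)^2-s^2\leq C_\theta h^4\]
settles (\ref{eq:two}), with $s=(U_+-h^2)^+$. With $s=U_-$, it settles (\ref{eq:one}) where $|\phi|\leq\sigma$. Where $\phi>\sigma$ we have $U_-\leq h^2$, which gives the same bound. Where $\phi<-\sigma$ we have $P<0$, so the first case does not occur.
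\end{proof}

We use this barrier twice. The first use shows that positivity spreads when the competitors are negligible.

\begin{lemma}\label{lem:spread}
Suppose the domains of $p_k,q_k$ exhaust $\R^{n+1}$, and $q^*\equiv0$. If $p_*(x_1,t_1)>0$, then $p_*>0$ on $\{t>t_1\}$.
\end{lemma}
\begin{proof}
Take $(x_1,t_1)=(0,0)$, so that $p_*(\cdot,0)\geq c>0$ on a ball $B_\rho$. Let $G$ be the heat kernel. Given $(x_2,t_2)$ with $t_2>0$, set
\[\phi=G(x,t+\tau)-\sigma,\qquad 0<\sigma<\min_{t_2\leq s\leq t_2+2}G(x_2,s),\qquad D=\bar B_R\times[0,t_2+1].\]
Choose $\tau\in(0,1)$ so small that $\phi(\cdot,0)<0$ outside $B_\rho$, and $R>|x_2|$ so large that $\phi<0$ on the side of $D$. The function $\phi$ is positive at $(x_2,t_2)$. It is also positive on the axis of $D$, so $\nabla\phi\neq0$ where $\phi=0$. Lemma \ref{lem:barrier} applies once $a_0$, $\gamma$ and $b_0$ are chosen small, in this order.
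\end{proof}

\begin{lemma}\label{lem:unif}
The sequence in \textup{(\ref{eq:sys})} converges locally uniformly. In the open set $\{u_j>0\}$ we have $Lu_j=\lambda_j(t)u_j$, where $\lambda_j$ is any weak-$*$ limit of a subsequence of $\lambda_j^k$.
\end{lemma}
\begin{proof}
Fix $z_0\in O$ and let $\xi_i=(u_i)^*(z_0)$, the upper limit of $u_i^k$. The functions $e^{-M(t-t_0)}u_i^k$ are bounded and subcaloric. Apply the mean value inequality to them at points tending to $z_0$, and let $k\to\infty$. This shows that the weighted mean of $e^{-M(t-t_0)}u_i$ over each small heat ball with vertex $z_0$ is at least $\xi_i$. On the other hand, $u_i\leq\xi_i+o(1)$ a.e.\ near $z_0$, by upper semicontinuity. Hence the dilations of $u$ about $z_0$ by $\rho\to0$ converge to $\xi$ in $L^1_\loc(\{t<0\})$. In particular, $\xi\in\Sigma$.

If $\xi=0$, the upper and lower limits of $u^k$ agree at $z_0$. Otherwise $\ell:=\xi_j>0$ for exactly one $j$, and for this $j$ we have $q^*(z_0)=0$. We claim that $p_*(z_0)>0$. Granting this, Lemma \ref{lem:decay} and the $L^1$ convergence show that near $z_0$ the $u^k$ converge uniformly and $\kappa_kp_kq_k^2\to0$. Thus the upper and lower limits agree everywhere, and both assertions follow.

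Suppose instead that $p_k(z_k)\to0$ along a subsequence, with $z_k\to z_0$. Dilate about $z_0$ by factors tending to zero so slowly that, in the new variables,
\[\kappa_k\to\infty,\qquad z_k\to0,\qquad q^*\equiv0,\qquad p_k\to\ell\ \text{ in }L^1_\loc(\{t<0\}).\]
The weak $L^1$ bound for the parabolic maximal function provides points $\zeta_k\in B_1\times(-2,-1)$ with
\begin{equation}\label{eq:good}
\sup_{0<r<1/2}\ r^{-n-2}\int_{B_r\times(-r^2,r^2)}|p_k(\zeta_k+z)-\ell|\,dz\to0.
\end{equation}
In particular, $p_k(\zeta_k)\to\ell$. Let $\Pi_r=\{|x|^2\leq t\leq r^2\}$, and let $r_k>0$ be the supremum of those $r\leq1/2$ for which $p_k>\ell/2$ on $\zeta_k+\Pi_r$. Then $r_k\to0$. Otherwise a subsequence would exceed $\ell/2$ on a fixed open subset of $\{t<0\}$, and Lemma \ref{lem:spread} would contradict $p_k(z_k)\to0$.

Now dilate about $\zeta_k$ by $r_k$. We still have $q^*\equiv0$, and $p_k\to\ell$ in $L^1_\loc(\R^{n+1})$ by (\ref{eq:good}). Also $p_k\geq\ell/2$ on $\Pi_1$, with equality at some point of $\bar B_1\times\{1\}$. Along a subsequence, the new $\kappa_k$ are bounded or tend to infinity. In the first case $Lp_k$ is bounded, and in the second Lemmas \ref{lem:spread} and \ref{lem:decay} apply. In both cases the $p_k$ are equicontinuous near $\bar B_1\times\{1\}$. They therefore converge uniformly to $\ell$ there, a contradiction.
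\end{proof}

The second use of the barrier rules out convex corners at the interface.

\begin{lemma}\label{lem:test}
Let $f=u_j-\sum_{i\neq j}u_i$. Suppose that $\phi$ is smooth, $\phi(z_0)=f(z_0)$, and $\phi\leq f$ near $z_0$ for $t\leq t_0$. If $\nabla\phi(z_0)\neq0$, then $L\phi(z_0)\geq-MA$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:unif}, $p_k\to f^+$ and $q_k\to f^-$ locally uniformly, and $|Lf|\leq MA$ in $\{f\neq0\}$. Suppose $L\phi(z_0)<-MA$. Subtract $|x-x_0|^4+(t-t_0)^2$ from $\phi$ to make the contact strict. Fix a small closed cylinder $D_0$ with top center $z_0$, and then $\beta<1$ close to $1$. We may arrange that $\nabla\phi\neq0$ and $\beta L\phi<-MA$ on $D_0$, and that $f^+-\beta^{-1}f^--\phi$ attains its minimum over $D_0$ at a point $z_1\notin\partial_PD_0$. After adding a constant to $\phi$, we have
\[f\geq\phi^+-\beta\phi^-\ \text{ on }D_0,\quad\text{with equality at }z_1.\]
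Since $f-\phi$ and $f-\beta\phi$ are strictly supercaloric in $\{f\neq0\}$, this forces $f(z_1)=\phi(z_1)=0$.

Make the contact at $z_1$ strict as before. Choose $a_0,b_0,\gamma$ so that
\[\beta<b<\gamma|\nabla\phi|<a<1\]
at $z_1$. These inequalities and $L\phi\leq0$ hold on a small cylinder $D\subset D_0$ with top center $z_1$. On $\partial_PD$ we have $f>a\phi^+-b\phi^-$, and this remains true for $\phi+\eta$ with $\eta>0$ small. Lemma \ref{lem:barrier} and continuity give $f^+(z_1)\geq a(t_1)\eta>0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:Lip}
Let $u$ be a limit flow in $O=\Omega\times\R_+$, or more generally the limit of a sequence as in \textup{(\ref{eq:sys})}. Then $u$ is continuous, and it is locally Lipschitz in $x$. More precisely, if $\bar B_{2R}(\frac{x+y}2)\times[t-R^2,t]\subset O$ and $|x-y|\leq R$, then
\[d_\Sigma\big(u(x,t),u(y,t)\big)\leq3(MR^2+n+2)\,\frac AR\,|x-y|.\]
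\end{theorem}
\begin{proof}
By a translation and a scaling, which replaces $M$ by $MR^2$, we may take the cylinder to be $\bar B_2\times[-1,0]$. Let $K=(M+n+2)A$ and
\[\Psi(x,y,t)=2A\Big(\Big|\frac{x+y}2\Big|^2-t\Big)+K\big(3|x-y|-|x-y|^2\big).\]
It suffices to prove that $d_\Sigma(u(x,t),u(y,t))-\Psi\leq0$ for $|x+y|\leq2$, $|x-y|\leq1$ and $-1\leq t\leq0$. Suppose this difference has a maximum $\delta>0$ at $(\bar x,\bar y,\bar t)$. Since the distance is at most $2A$, we have $|\bar x+\bar y|<2$, $0<|\bar x-\bar y|<1$ and $\bar t>-1$.

By symmetry, assume $|u(\bar x,\bar t)|\geq|u(\bar y,\bar t)|$. Take $j$ with $u_j(\bar x,\bar t)>0$, and let $f$ be as in Lemma \ref{lem:test}. Near $(\bar x,\bar t)$ we have $f=u_j$, and $f(x,t)-f(y,t)$ never exceeds $d_\Sigma(u(x,t),u(y,t))$. So near the maximum point, for $t\leq\bar t$,
\begin{equation}\label{eq:touch}
u_j(x,t)-f(y,t)\leq\Psi(x,y,t)+\delta,
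\end{equation}
with equality at $(\bar x,\bar y,\bar t)$.

By Lemma \ref{lem:unif}, $u_j=\exp\big(\int_{\bar t}^t\lambda_j\big)H$ near $(\bar x,\bar t)$, where $H$ is positive and caloric. Let $S$ be the reflection of $\R^n$ that exchanges $\bar x$ and $\bar y$, and put
\[\phi(y,t)=e^{M(t-\bar t)}H(Sy,t)-\Psi(Sy,y,t)-\delta.\]
Then $\phi\leq f$ near $(\bar y,\bar t)$ for $t\leq\bar t$, with equality at $(\bar y,\bar t)$. At the maximum point, (\ref{eq:touch}) gives $\nabla u_j=\nabla_x\Psi$. Hence $|\nabla\phi|=|\nabla_y\Psi|\geq K-2A>0$ there.

Finally, $(Sy+y)/2$ is the projection of $y$ onto the fixed hyperplane of $S$, and $|Sy-y|$ is twice the distance to that hyperplane. Therefore
\[L\phi(\bar y,\bar t)=Mu_j(\bar x,\bar t)+2A+4(n-1)A-8K<-MA,\]
which contradicts Lemma \ref{lem:test}.
\end{proof}

\begin{remark}\label{rem:sector}
The conditions (\ref{eq:weak}) impose no balance across the interface. Divide a disc into sectors of angles $3\pi/2$ and $\pi/2$, and let $u_1,u_2$ be their first Dirichlet eigenfunctions, extended by zero. This time-independent map satisfies (\ref{eq:weak}), but $u_1$ grows like $|x|^{2/3}$ from the center.
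\end{remark}

\section{Long-time behavior of the flow}\label{sec:time}
Let $v\in H_0^1(\Omega,\Sigma)$ be continuous in $\Omega$, with $\|v_j\|_{L^2}=c_j$. Let $\mu_j$ be the first Dirichlet eigenvalue of $\Omega_j=\{v_j>0\}$. We call $v$ \emph{stationary} if $-\Delta v_j=\mu_jv_j$ in $\Omega_j$ for each $j$, and
\begin{equation}\label{eq:stat}
\int_\Omega\Big[\Big(|\nabla v|^2-\sum_j\mu_jv_j^2\Big)\operatorname{div}X-2\sum_j\nabla v_j\cdot DX\,\nabla v_j\Big]dx=0
\end{equation}
for all $X\in C_c^\infty(\Omega,\R^n)$. These are the equations for target and domain variations of $\int_\Omega(|\nabla v|^2-\sum_j\mu_jv_j^2)\,dx$.

\begin{theorem}\label{thm:time}
Let $u$ be a limit flow. Every sequence $t_k\to\infty$ has a subsequence along which $u(\cdot,t_k)$ converges strongly in $H_0^1$ to a locally Lipschitz stationary map. All these limits have the same energy. If they form a countable set, and in particular if $n=1$, then $u(\cdot,t)$ converges in $H_0^1$ as $t\to\infty$.
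\end{theorem}
\begin{proof}
By (\ref{eq:energy}) and the Arzel\`a--Ascoli theorem, $u^\eps\to u$ in $C([0,T];L^2)$ for every $T$, and $\partial_tu\in L^2(\Omega\times\R_+)$. By Helly's theorem we may assume that $E^\eps$ converges pointwise to a nonincreasing function $E$. Then $\int_\Omega|\nabla u(x,t)|^2dx\leq E(t)$. Let $E_\infty=\lim_{t\to\infty}E(t)$.

Pass to a subsequence with $u(\cdot,t_k)\rightharpoonup v$ in $H_0^1$. Choose $\eps_k\to0$ so fast that $w^k=u^{\eps_k}(\cdot,t_k+\cdot)$ tends to $v$ in $L^2(\Omega\times(0,1))$, and that both $E^{\eps_k}(t_k)$ and $E^{\eps_k}(t_k+1)$ tend to $E_\infty$. By (\ref{eq:energy}), $\partial_tw^k\to0$ in $L^2(\Omega\times(0,1))$. We may assume that the multipliers $\lambda_j^k$ of $w^k$ have weak-$*$ limits $\mu_j$.

By Sect.~\ref{sec:LC}, $v$ is locally Lipschitz and $-\Delta v_j=\mu_jv_j$ in $\Omega_j$. Since $v_j\in H_0^1(\Omega_j)$ is positive in $\Omega_j$, the function $\mu_j$ is constant and is the first eigenvalue of $\Omega_j$. Moreover, $c_j^2\mu_j=\int_\Omega|\nabla v_j|^2dx$. Summing (\ref{eq:lambda}) over $j$ now gives
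\[\int_0^1\!\int_\Omega\big(|\nabla w^k|^2+4F^{\eps_k}(w^k)\big)\,dx\,dt\to\int_\Omega|\nabla v|^2dx.\]
By lower semicontinuity, $\nabla w^k\to\nabla v$ in $L^2$ and $F^{\eps_k}(w^k)\to0$ in $L^1$. Thus $\int_\Omega|\nabla v|^2dx=E_\infty$, and the convergence of $u(\cdot,t_k)$ is strong. Multiply (\ref{eq:eps}) by $X\cdot\nabla w_j^k$, sum over $j$, and integrate by parts over $\Omega\times(0,1)$. The terms containing $\partial_tw^k$ and $F^{\eps_k}$ vanish in the limit, and (\ref{eq:stat}) remains.

The trajectory is continuous and precompact in $L^2$, so its set of limits is connected. If that set is countable, it is a single point. For $n=1$, (\ref{eq:stat}) says that $|v'|^2+\sum_j\mu_jv_j^2$ equals a constant $s^2>0$. Hence $\{v=0\}$ has measure zero, and $v_j$ consists of $N_j$ sine arches of length $l_j=\pi/\sqrt{\mu_j}$, where
\[2\pi^2c_j^2=N_js^2l_j^3,\qquad\sum_jN_jl_j=|\Omega|.\]
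The integers $N_j$ determine $s$ and the $l_j$, so there are only countably many stationary maps.
\end{proof}

\begin{remark}\label{rem:osc}
A solution of (\ref{eq:weak}) need not converge. Let $\Omega=(0,5)$ and $m=2$, and let $u_2$ be the normalized first eigenfunction of $(4,5)$. Take an increasing sequence of sets $I_k=(0,\alpha_k)\cup(2,2+\beta_k)$, $k\geq0$, with $\alpha_k,\beta_k<1$, where $\alpha_k>\beta_k$ for even $k$ and $\alpha_k<\beta_k$ for odd $k$. Start at $T_0=0$ from a bounded normalized function in $H_0^1(I_0)$ that is positive on both intervals. On $[T_k,T_{k+1}]$, let $u_1$ follow the $L^2$-normalized Dirichlet heat flow of $I_k$, extended by zero. Choose $T_{k+1}\geq T_k+1$ so large that nine tenths of $\int u_1^2$ then lies in the longer interval. On each stage $\frac d{dt}\int|\nabla u_1|^2=-2\int|\partial_tu_1|^2$, and all the conditions (\ref{eq:weak}) hold. But the mass of $u_1$ moves between the two intervals forever.
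\end{remark}

\end{document}
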